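\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\ave}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{A short proof of the general local $Tb$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2000]{42B20 (Primary); 42B25 (Secondary)}
\keywords{Local $Tb$ theorem, upper doubling measure, Cotlar's inequality}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the local $Tb$ theorem of Hyt\"onen and Martikainen. Its two parts, one for upper doubling measures with $L^\infty$ test functions and one for doubling measures with $L^2$ test functions, are obtained as special cases of a single statement. A weighted inequality of Cotlar type replaces the removal of bad cubes, the surgery, and the absorption of the operator norm.
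\end{abstract}

\maketitle

\section{Introduction}

A local $Tb$ theorem bounds the $L^2$ norm of a Calder\'on--Zygmund operator $T$ by testing $T$ on one function $b^1_Q$, and $T^*$ on one function $b^2_Q$, for each cube $Q$. The known versions differ in the measures they allow and in the integrability they require of the test functions and their images.

Christ \cite{Ch} treated doubling measures under $L^\infty$ conditions, and Nazarov, Treil and Volberg \cite{NTVa} replaced doubling by a power bound on the measure of balls. Conditions of $L^p$ type go back to Auscher, Hofmann, Muscalu, Tao and Thiele \cite{AHMTT}, who considered dyadic model operators. For standard kernels and Lebesgue or doubling measures, they were developed in \cite{Ho,AY,AR,LV,HN}. The theorem of Hyt\"onen and Martikainen \cite{HM} has a part of each kind. The first allows any upper doubling measure and asks for $L^\infty$ conditions. The second asks for a doubling measure, test functions in $L^2$, and images in $L^s$ for some $s>2$. Later, Lacey and Martikainen \cite{LM} handled $s=2$ for power bounded measures. Still rougher test functions for such measures are treated by Martikainen, Mourgoglou and Tolsa \cite{MMT} and by Merlo, Mourgoglou and Puliatti \cite{MMP}.

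The non-homogeneous proofs are long. In \cite{HM} the pairs of cubes are sorted into separated, nested and adjacent ones. Bad cubes are removed from the nested pairs, and the adjacent pairs undergo a surgery involving a third random grid. These steps produce small multiples of $\|T\|$, which are absorbed at the end. The proof in \cite{LM} uses, in addition, the non-homogeneous $T1$ theorem and an inequality for twisted martingale transforms. That in \cite{MMT} rests on the big pieces $Tb$ theorem, and that in \cite{MMP} on suppressed operators and the David--Mattila lattice.

Our purpose is to prove the theorem of \cite{HM} without these devices, and without distinguishing its two parts. The main tool is the weight
\begin{equation}\label{eq:weight}
w_Q(x)=\frac{\ell(Q)}{\dist(x,\partial Q)},\qquad x\in Q,
\end{equation}
where $\ell(Q)$ is the side length of $Q$. We show that, at the price of a small power of $w_Q$, the function $T(\chi_Qu)$ is controlled in $L^2(Q)$ by $Tu$ and the maximal function of $u$ (Proposition~\ref{prop:cotlar}). This gives one pointwise estimate (Lemma~\ref{lem:osc}) for the entire interaction of two generations of cubes, apart from a paraproduct. Random grids are needed only because small powers of the weight have bounded expectation. Besides a measurable selection theorem, we quote only the classical covering, maximal and differentiation theorems.

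Several ingredients are borrowed. The two random grids and the adapted martingale differences are due to Nazarov, Treil and Volberg \cite{NTVa,NTV}. Our stopping time is that of \cite{HM,LM}, combined with the principal cubes of \cite{MW}. The form of the paraproduct, and the use of $s>2$ to bound it, come from \cite{HM}; inequality \eqref{eq:burk} in that bound is a form of an identity of Burkholder \cite{Bu}. The closest relatives of Proposition~\ref{prop:cotlar} are the pointwise Cotlar inequalities \cite[Lemma 3.2]{HN} and \cite[Theorem 3.1]{MMT}. From them we take the idea of pairing with a test function of $T^*$, and from the latter the use of a doubling cube with small boundary (see also \cite{NTVc}). What we believe to be new is the weighted $L^2$ form of the inequality and its use in Lemma~\ref{lem:osc}.

\section{Definitions and the main result}

\subsection{Measures and operators}
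A Borel measure $\mu$ on $\R^n$ is \emph{upper doubling} if $\mu(B(x,r))\le\lambda(x,r)$ for all $x$ and $r>0$, where the dominating function $\lambda>0$ is non-decreasing in $r$ and obeys $\lambda(x,2r)\le C_\lambda\lambda(x,r)$. A complex function $K(x,y)$, defined for $x\ne y$, is a \emph{standard kernel} if, for some $\alpha>0$, both $K$ and its transpose $K(y,x)$ satisfy
\begin{equation}\label{eq:kernel}
\begin{aligned}
|K(x,y)|&\le\frac{C}{\lambda(x,|x-y|)},\\
|K(x,y)-K(x',y)|&\le\frac{C|x-x'|^\alpha}{|x-y|^\alpha\lambda(x,|x-y|)}
\quad\text{if }|x-y|\ge2|x-x'|.
\end{aligned}
\end{equation}
Decreasing $\alpha$ weakens these conditions, so we assume that $\alpha<1/4$.

By a \emph{Calder\'on--Zygmund operator} we mean, as in \cite{HM}, a bounded linear operator $T$ on $L^2(\mu)$ such that $Tu(x)=\int K(x,y)u(y)\,d\mu(y)$ off the support of $u$, with $K$ a standard kernel. We write $\ave{u,v}=\int uv\,d\mu$ and take the adjoint $T^*$ with respect to this pairing. It is a Calder\'on--Zygmund operator with the transposed kernel.

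\subsection{Accretive systems}
We say that $T$ admits \emph{accretive $L^2$ systems} if there is an exponent $s>2$ and, for each cube $Q$, a pair of functions $b^1_Q,b^2_Q$ such that
\begin{itemize}
\item[(i)] $b^i_Q$ vanishes outside $Q$ and $\int b^i_Q\,d\mu=\mu(Q)$, for $i=1,2$;
\item[(ii)] $\int_Q(|b^1_Q|^2+|b^2_Q|^2)\,d\mu\le C\mu(Q)$;
\item[(iii)] $\int_Q(|Tb^1_Q|^s+|T^*b^2_Q|^s)\,d\mu\le C\mu(Q)$.
\end{itemize}
For \emph{accretive $L^\infty$ systems}, conditions (ii) and (iii) are replaced by a uniform bound for the $L^\infty(\mu)$ norms of $b^1_Q$, $b^2_Q$, $Tb^1_Q$ and $T^*b^2_Q$. Such systems are accretive $L^2$ systems, say with $s=4$.

\begin{thm}\label{thm:main}
Let $T$ be a Calder\'on--Zygmund operator with respect to an upper doubling measure $\mu$. If $T$ admits accretive $L^2$ systems, and in particular if it admits accretive $L^\infty$ systems, then $\|T\|\le C$. Here $C$ depends only on $n$, $C_\lambda$, $\alpha$, $s$ and the constants in \eqref{eq:kernel}, \textup{(ii)} and \textup{(iii)}.
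\end{thm}

\begin{rem}
This contains both parts of the main theorem of \cite{HM}, where the $L^2$ systems require $\mu$ to be doubling. For $\lambda(x,r)=Cr^m$ it is contained in \cite{LM}, whose endpoint $s=2$ we do not reach. Our contribution is the proof.
\end{rem}

The constants implicit in $\lesssim$ and $\sim$ depend only on the data listed in the theorem. Cubes are half-open with sides parallel to the axes. Balls are closed, which is immaterial since $\lambda$ is doubling. Norms and null sets refer to $\mu$, and $\ave{u}_Q=\mu(Q)^{-1}\int_Qu\,d\mu$. We denote by $Mu(x)$ the supremum of the $\mu$-averages of $|u|$ over balls centred at $x$, and we put
\[
\Theta u=Mu+|Tu|.
\]

\section{Preliminaries}

We use the following classical facts about Radon measures on $\R^n$. For balls see \cite[Chapter 2]{Mat}; the dyadic statements are Doob's martingale theorems.
\begin{itemize}
\item[(a)] If each point of a bounded set is the centre of a given ball, and the radii are bounded, then countably many of these balls cover the set with overlap at most $C(n)$ (Besicovitch).
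\item[(b)] The operator $M$ and the dyadic maximal operator are bounded on $L^p(\mu)$, $1<p<\infty$, with norm at most $C(n,p)$. The averages of $u\in L^1_{\rm loc}(\mu)$ over balls centred at $x$, or dyadic cubes containing $x$, tend to $u(x)$ almost everywhere as the sets shrink. In particular, $|u|\le Mu$.
\item[(c)] For almost every $x$ we have $\liminf_{r\to0}r^{-n}\mu(B(x,r))>0$.
\end{itemize}

Let $u\in L^2(\mu)$ have bounded support. At a point near which $u$ vanishes, $Tu$ always means the integral against $K$. For $x\in\spt\mu$, summing \eqref{eq:kernel} over dyadic annuli around $x$ gives
\begin{equation}\label{eq:size}
\int_{r\le|x-y|\le t}|K(x,y)u(y)|\,d\mu(y)\lesssim\Big(1+\log\frac tr\Big)Mu(x)\lesssim\Big(\frac tr\Big)^\alpha Mu(x)
\end{equation}
for $0<r\le t$. In the same way, if $u(y)=0$ for $|y-x|<r$, then
\begin{equation}\label{eq:smooth}
|Tu(x)-Tu(z)|\lesssim\Big(\frac{|x-z|}{r}\Big)^\alpha Mu(x),\qquad|x-z|\le r/2.
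\end{equation}
By \eqref{eq:size}, if a cube $Q$ lies in a ball $B$ with $\diam B\lesssim\ell(Q)$, then
\begin{equation}\label{eq:near}
|T(\chi_{B\setminus Q}u)|\lesssim w_Q^\alpha Mu\quad\text{almost everywhere in the interior of }Q.
\end{equation}

\subsection{Stopping cubes and martingale differences}
Fix a cube $Q_0$ of positive measure and a function $f\in L^2(\mu)$ which vanishes outside $Q_0$ and has integral zero. For $j\ge0$, let $\D_j$ be the tiling of $\R^n$ by cubes of side $2^{-j}\ell(Q_0)$ which subdivides $Q_0$. Let $\D$ consist of those cubes of these tilings that lie in $Q_0$ and have positive measure. The parent of $Q$ is $Q^{(1)}$, and sums over children include only those in $\D$. The orthogonality of ordinary martingale differences gives
\begin{equation}\label{eq:bessel}
\sum_{Q\in\D,\ Q\subsetneq P}|\ave{u}_Q-\ave{u}_{Q^{(1)}}|^2\mu(Q)\le\int_P|u|^2\,d\mu,\qquad P\in\D.
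\end{equation}

In this section we write $b_S=b^1_S$ and $a_S=\ave{|f|}_S$. Note that $\ave{(\Theta b_S)^2}_S\lesssim1$ by (ii), (iii) and (b). The family $\St$ of \emph{stopping cubes} is built recursively, starting from $Q_0$. Given $S\in\St$, we add to $\St$ its \emph{successors}: the maximal $Q\in\D$, $Q\subsetneq S$, for which
\[
|\ave{b_S}_Q|<1/2\quad\text{or}\quad\ave{(\Theta b_S)^2}_Q>A\quad\text{or}\quad\ave{|f|}_Q>Aa_S.
\]
Here $A\sim1$ is a large constant. For $Q\in\D$, let $Q^a$ be the minimal stopping cube that contains $Q$. Then
\begin{equation}\label{eq:stop}
|\ave{b_{Q^a}}_Q|\ge1/2,\qquad\ave{|b_{Q^a}|^2}_Q\le\ave{(\Theta b_{Q^a})^2}_Q\le A,\qquad\ave{|f|}_Q\le Aa_{Q^a}.
\end{equation}

\begin{lem}\label{lem:sparse}
If $A$ is large enough, then
\[
\sum_{S\in\St,\ S\subset P}\mu(S)\lesssim\mu(P)\quad(P\in\D),\qquad\sum_{S\in\St}a_S^2\mu(S)\lesssim\|f\|_2^2.
\]
\end{lem}

\begin{proof}
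Let $U$ be the union of the successors of $S$ that satisfy the first stopping condition. By (i) and (ii),
\[
\mu(S)\le\tfrac12\mu(U)+\int_{S\setminus U}|b_S|\,d\mu\le\tfrac12\mu(S)+C\mu(S)^{1/2}\mu(S\setminus U)^{1/2}.
\]
Hence $\mu(S\setminus U)\ge c\mu(S)$, with $c>0$ independent of $A$. The other successors have total measure at most $C\mu(S)/A$. For large $A$, the part $E_S$ of $S$ outside all its successors therefore has measure at least $c\mu(S)/2$. The sets $E_S$ are disjoint, which gives the first claim. The second follows from (b), since the dyadic maximal function of $f$ is at least $a_S$ on $E_S$.
\end{proof}

For $Q\in\D$ define
\[
c_Q=\frac{\ave{f}_Q}{\ave{b_{Q^a}}_Q},\qquad\varphi_Q=c_Qb_{Q^a},\qquad\psi_Q=\varphi_Q-\varphi_{Q^{(1)}},
\]
with the convention that $\psi_Q=0$ if $Q=Q_0$ or $Q\notin\D$. These functions are \emph{not} cut off to $Q$. We have $|c_Q|\lesssim a_{Q^a}$ and $\varphi_{Q_0}=0$. The martingale differences are
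\[
f_j=\sum_{Q\in\D_j}\chi_Q\psi_Q\quad(j\ge1),\qquad\Delta_Qf=\chi_Qf_j\quad(Q\in\D_{j-1}).
\]
Since $\int_Q\varphi_Q\,d\mu=\int_Qf\,d\mu$, each $\Delta_Qf$ has integral zero.

\subsection{Two square function estimates}

\begin{prop}\label{prop:square}
We have $f=\sum_{j\ge1}f_j$ in $L^2(\mu)$, and
\[
\sum_{j\ge1}\|f_j\|_2^2=\sum_{Q\in\D}\|\Delta_Qf\|_2^2\le\sum_{Q\in\D}\int_Q(\Theta\psi_Q)^2\,d\mu\lesssim\|f\|_2^2.
\]
\end{prop}

\begin{proof}
On a cube $Q\in\D\cap\D_N$ we have $\sum_{j\le N}f_j=\varphi_Q$. By Lemma~\ref{lem:sparse}, almost every $x\in Q_0$ lies in a minimal stopping cube $S$. As $Q$ shrinks to $x$, we have $\varphi_Q(x)=\ave{f}_Qb_S(x)/\ave{b_S}_Q\to f(x)$ almost everywhere, by (b) and \eqref{eq:stop}. Moreover, $|\varphi_Q|^2\lesssim\sum_Sa_S^2|b_S|^2$, which is integrable by Lemma~\ref{lem:sparse}. Dominated convergence gives the first claim.

In the display, only the last inequality needs proof. Let $Q\ne Q_0$ and $S=(Q^{(1)})^a$. If $Q\notin\St$, then
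\[
\psi_Q=\frac{\ave{f}_Q-\ave{f}_{Q^{(1)}}-c_{Q^{(1)}}(\ave{b_S}_Q-\ave{b_S}_{Q^{(1)}})}{\ave{b_S}_Q}\,b_S,
\]
so that, by \eqref{eq:stop},
\[
\int_Q(\Theta\psi_Q)^2\,d\mu\lesssim\big(|\ave{f}_Q-\ave{f}_{Q^{(1)}}|^2+a_S^2|\ave{b_S}_Q-\ave{b_S}_{Q^{(1)}}|^2\big)\mu(Q).
\]
If $Q\in\St$, then $Q$ is a successor of $S$, and
\[
\int_Q(\Theta\psi_Q)^2\,d\mu\lesssim a_Q^2\mu(Q)+a_S^2\int_Q(\Theta b_S)^2\,d\mu.
\]
We sum the first bound by \eqref{eq:bessel}, and the second by the disjointness of the successors of $S$. The total is $\lesssim\|f\|_2^2+\sum_Sa_S^2\mu(S)\lesssim\|f\|_2^2$.
\end{proof}

The next estimate is for the paraproduct. Its last line is the only place where we need $s>2$.

\begin{prop}\label{prop:dual}
Let $V$ be any cube, and suppose that $\int_V|h|^s\,d\mu\lesssim\mu(V)$. Then there are numbers $\eta_Q\ge0$, for $Q\in\D$ with $Q\subset V$, such that
\[
|\ave{h,\Delta_Qf}|\lesssim\eta_Q\|\Delta_Qf\|_2\qquad\text{and}\qquad\sum_Q\eta_Q^2\lesssim\mu(V).
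\]
\end{prop}

\begin{proof}
Throughout, $Q\in\D$ lies in $V$, the cube $Q'$ runs over the children of $Q$, and $b=b_{Q^a}$. Put
\[
t_Q=\ave{|h|^2}_Q,\qquad u_Q=\ave{hb_{Q^a}}_Q,\qquad m_Q=u_Q/\ave{b_{Q^a}}_Q,
\]
so that $|u_Q|^2+|m_Q|^2\lesssim t_Q$ by \eqref{eq:stop}. As $\Delta_Qf$ has integral zero,
\[
\ave{h,\Delta_Qf}=\sum_{Q'}\int_{Q'}(h-m_Q)\psi_{Q'}\,d\mu.
\]
If $Q'\notin\St$, then $\psi_{Q'}=(c_{Q'}-c_Q)b$, where $|c_{Q'}-c_Q|\le2\ave{|\psi_{Q'}|^2}_{Q'}^{1/2}$ by \eqref{eq:stop}, and
\[
\ave{(h-m_Q)b}_{Q'}=u_{Q'}-u_Q-m_Q(\ave{b}_{Q'}-\ave{b}_Q).
\]
If $Q'\in\St$, we use $\ave{|h-m_Q|^2}_{Q'}\lesssim t_{Q'}+t_Q$. By the Cauchy--Schwarz inequality, the first claim thus holds with $\eta_Q^2=\delta_Q+\varepsilon_Q$, where
\begin{gather*}
\delta_Q=\sum_{Q'\notin\St}|u_{Q'}-u_Q|^2\mu(Q'),\qquad
\varepsilon_Q=t_Q\sigma_Q+\sum_{Q'\in\St}t_{Q'}\mu(Q'),\\
\sigma_Q=\sum_{Q'}|\ave{b}_{Q'}-\ave{b}_Q|^2\mu(Q')+\sum_{Q'\in\St}\int_{Q'}(1+|b|^2)\,d\mu.
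\end{gather*}

Expand the squares in $\delta_Q$ and substitute
\[
\sum_{Q'\notin\St}u_{Q'}\mu(Q')=u_Q\mu(Q)-\sum_{Q'\in\St}\int_{Q'}hb\,d\mu.
\]
This yields
\begin{equation}\label{eq:burk}
\delta_Q\le\Big[\sum_{Q'}|u_{Q'}|^2\mu(Q')-|u_Q|^2\mu(Q)\Big]+2|u_Q|\sum_{Q'\in\St}\int_{Q'}|hb|\,d\mu.
\end{equation}
The last term is $\lesssim\varepsilon_Q$, because $2|u_Q||hb|\le|h|^2+|u_Q|^2|b|^2$. The brackets telescope: their sum over the generations $0,\dots,N-1$ is at most the sum of $|u_Q|^2\mu(Q)$ over generation $N$, which is $\lesssim\int_V|h|^2\,d\mu\lesssim\mu(V)$.

It remains to bound $\sum_Q\varepsilon_Q\le\sum_Qt_Q\tilde\sigma_Q$, where $\tilde\sigma_Q=\sigma_Q+\mu(Q)$ for $Q\in\St$ and $\tilde\sigma_Q=\sigma_Q$ otherwise. Given $P\in\D$, group the cubes $Q\subset P$ according to $Q^a$. By \eqref{eq:bessel} and the disjointness of successors, and then by \eqref{eq:stop} and Lemma~\ref{lem:sparse},
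\[
\sum_{Q\subset P}\tilde\sigma_Q\lesssim\int_P(1+|b_{P^a}|^2)\,d\mu+\sum_{S\in\St,\ S\subset P}\int_S(1+|b_S|^2)\,d\mu\lesssim\mu(P).
\]
For each $t>0$, apply this to the maximal cubes $P\subset V$ with $t_P>t$. If $H$ denotes the dyadic maximal function of $\chi_V|h|^2$, we obtain
\[
\sum_Qt_Q\tilde\sigma_Q=\int_0^\infty\sum_{Q:\,t_Q>t}\tilde\sigma_Q\,dt\lesssim\int_VH\,d\mu\le\mu(V)^{1-2/s}\|H\|_{s/2}\lesssim\mu(V).\qedhere
\]
\end{proof}

\section{A weighted inequality of Cotlar type}

Proposition~\ref{prop:square} controls $T\psi_Q$, whereas the martingale differences are made of the functions $\chi_Q\psi_Q$. The test functions of $T^*$ allow us to insert the cut-off.

\begin{prop}\label{prop:cotlar}
For every cube $Q$ and every $u\in L^2(\mu)$ with bounded support,
\[
\int_Qw_Q^{-2\alpha}|T(\chi_Qu)|^2\,d\mu\lesssim\int_Q(\Theta u)^2\,d\mu.
\]
\end{prop}

\begin{proof}
The integrand on the left vanishes on $\partial Q$. Let $\kappa=2^n$ and $\beta=2(\kappa C_\lambda)^n$. For $x\in\spt\mu$ in the interior of $Q$, put
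\[
r_i=\tfrac14\kappa^{-i}\dist(x,\partial Q),\qquad B_i=B(x,r_i).
\]
Let $m\ge0$ be the first index with $\mu(B_m)\le\beta\mu(B_{m+1})$, and write $B=B_m$. Since $\beta>\kappa^n$, this index exists for almost every $x$, by (c). Note that $3B\subset Q$. In view of (a), it suffices to prove that
\begin{equation}\label{eq:ball}
\int_Bw_Q^{-2\alpha}|T(\chi_Qu)|^2\,d\mu\lesssim\int_B(\Theta u)^2\,d\mu.
\end{equation}
We write
\[
T(\chi_Qu)=Tu+T(\chi_{Q\setminus3B}u)-v,\qquad v=T(\chi_{\R^n\setminus3B}u).
\]

Consider the middle term at a point $y\in B\cap\spt\mu$. It is an integral over points $z$ with $r_m\le|y-z|\le\diam Q$. As $\dist(y,\partial Q)\le5r_0$, the part with $|y-z|\ge r_1$ is $\lesssim w_Q(y)^\alpha Mu(y)$ by \eqref{eq:size}. For $1\le i<m$, the minimality of $m$ gives
\[
\mu(B(y,r_i))\le\mu(B_{i-1})\le\beta^{1-i}\mu(B_0)\le\beta^{1-i}\lambda(y,2r_0)\lesssim2^{-i}\lambda(y,r_{i+1}).
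\]
Hence the part with $r_{i+1}\le|y-z|\le r_i$ is $\lesssim2^{-i}Mu(y)$. Altogether, the middle term is $\lesssim w_Q(y)^\alpha Mu(y)$. Furthermore, \eqref{eq:smooth} gives
\begin{equation}\label{eq:v}
|v(y)-v(x)|\lesssim Mu(y).
\end{equation}
Since $w_Q\ge1$, it follows that $w_Q^{-\alpha}|T(\chi_Qu)|\lesssim\Theta u+|v(x)|$ almost everywhere on $B$. Only the number $v(x)$ remains to be estimated.

Let $P$ be the cube with centre $x$ and side $2t$, where $r_{m+1}<t<2r_{m+1}$. Then $B_{m+1}\subset P\subset B$, because $\kappa\ge2\sqrt n$, and so $\mu(P)\sim\mu(B)$. For all but countably many $t$ we have $\mu(\partial P)=0$. Now $v=Tu-T(\chi_Pu)-T(\chi_{3B\setminus P}u)$, so \eqref{eq:near} and \eqref{eq:v} show that
\[
|v(x)+T(\chi_Pu)|\lesssim w_P^\alpha\Theta u\quad\text{almost everywhere on }P.
\]
We pair $v(x)+T(\chi_Pu)$ with $b^2_P$. By (i)--(iii) and $|u|\le\Theta u$,
\[
\mu(P)|v(x)|\lesssim|\ave{\chi_Pu,T^*b^2_P}|+\int_Pw_P^\alpha(\Theta u)|b^2_P|\,d\mu\lesssim\mu(P)^{1/2}\|\chi_Pw_P^\alpha\Theta u\|_2.
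\]
Therefore
\[
\mu(B)|v(x)|^2\lesssim\int_B\chi_Pw_P^{2\alpha}(\Theta u)^2\,d\mu.
\]
For $y\in P$ we have $w_P(y)=2t/(t-|y-x|_\infty)$. As $2\alpha<1$, the average over $t$ of $\chi_P(y)w_P(y)^{2\alpha}$ is $\lesssim1$, uniformly in $y$. Averaging the last display over $t$ gives $\mu(B)|v(x)|^2\lesssim\int_B(\Theta u)^2\,d\mu$, and \eqref{eq:ball} follows.
\end{proof}

\section{Random grids and the decomposition of $\ave{Tf,g}$}\label{sec:grids}

By density, it suffices to prove that $|\ave{Tf,g}|\lesssim\|f\|_2\|g\|_2$ when $f$ and $g$ vanish outside some cube $P=[-L,L)^n$ of positive measure. The functions $f^0=f-\ave{f}_Pb^1_P$ and $g^0=g-\ave{g}_Pb^2_P$ vanish outside $P$, have integral zero, and satisfy $\|f^0\|_2\lesssim\|f\|_2$ and $\|g^0\|_2\lesssim\|g\|_2$. By (iii), the difference
\[
\ave{Tf,g}-\ave{Tf^0,g^0}=\ave{f}_P\ave{Tb^1_P,g}+\ave{g}_P\ave{f^0,T^*b^2_P}
\]
has modulus $\lesssim\|f\|_2\|g\|_2$. So we assume from now on that $f$ and $g$ have integral zero and norm one.

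\subsection{The choice of the grids}
For $\omega,\omega'\in P$, the cubes
\[
Q_0=\omega+[-2L,2L)^n,\qquad R_0=\omega'+[-2L,2L)^n
\]
contain $P$. We apply the construction of Section 3 to $(Q_0,f,T,b^1)$, keeping the notation. We also apply it to $(R_0,g,T^*,b^2)$, obtaining $\D'_k$, $\D'$, $g_k$ and $\Delta_Rg$. Let $w_j$ be the function equal to $w_Q$ on each $Q\in\D_j$, and define $w'_k$ from $\D'_k$ in the same way. Put
\[
X=\sum_{1\le j\le k}2^{-\alpha(k-j)}\|w_j^{2\alpha}g_k\|_2^2,\qquad
X'=\sum_{1\le k\le j}2^{-\alpha(j-k)}\|(w'_k)^{2\alpha}f_j\|_2^2.
\]

\begin{lem}\label{lem:grids}
There are $\omega,\omega'\in P$ such that $X+X'\lesssim1$ and the cubes of both grids have null boundaries.
\end{lem}

\begin{proof}
Take $\omega$ and $\omega'$ independent and uniformly distributed in $P$ with respect to Lebesgue measure. For $j\ge1$ the side length in $\D_j$ divides $2L$, so the position of a fixed point $x$ within its cube of $\D_j$ is uniformly distributed. Since $4\alpha<1$,
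\[
E_\omega\,w_j(x)^{4\alpha}=\int_{[0,1]^n}\dist(y,\partial[0,1]^n)^{-4\alpha}\,dy\lesssim1.
\]
In particular, the boundaries are almost surely null. The functions $g_k$ do not depend on $\omega$, so $E_\omega X\lesssim\sum_k\|g_k\|_2^2\lesssim1$ by Proposition~\ref{prop:square}. The same applies to $\omega'$ and $X'$, whence $E(X+X')\lesssim1$.
\end{proof}

\begin{rem}
The last step requires the test functions to depend measurably on the cube, and this can always be arranged. By the Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{Ke}, a Borel subset of a product $Y\times Z$ of Polish spaces which projects onto $Y$ contains the graph of a universally measurable map $Y\to Z$. We apply this with $Y=\R^n\times(0,\infty)$ parametrizing the cubes and $Z=L^2(\mu)\times L^2(\mu)$. As $T$ and $T^*$ are continuous, conditions (i)--(iii) define a Borel set.
\end{rem}

\subsection{The decomposition}
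We fix the grids given by Lemma~\ref{lem:grids}. By Proposition~\ref{prop:square} and the continuity of $T$,
\begin{equation}\label{eq:limit}
\ave{Tf,g}=\lim_{N\to\infty}\sum_{j,k=1}^N\ave{Tf_j,g_k}.
\end{equation}
Write $R\Subset Q$ if $\dist(R,\R^n\setminus Q)\ge\diam R$. Define $\psi_{j,R}=\psi_Q$ if $R\Subset Q$ for some $Q\in\D_j$, and $\psi_{j,R}=0$ if there is no such $Q$. The part $j\le k$ of the sum in \eqref{eq:limit} is $\Sigma_1+\Sigma_2$, where
\begin{align*}
\Sigma_1&=\sum_{1\le j\le k\le N}\ \sum_{R\in\D'\cap\D'_{k-1}}\ave{T(f_j-\psi_{j,R}),\Delta_Rg},\\
\Sigma_2&=\sum_{1\le j\le k\le N}\ \sum_{R\in\D'\cap\D'_{k-1}}\ave{T\psi_{j,R},\Delta_Rg}.
\end{align*}

\section{The oscillation term and the paraproduct}

\subsection{The oscillation term $\Sigma_1$}
Define
\[
\rho_j=Mf_j+\sum_{Q\in\D_j}\chi_Q\big(M\psi_Q+w_Q^{-\alpha}|T(\chi_Q\psi_Q)|\big).
\]
By (b) and Propositions~\ref{prop:cotlar} and~\ref{prop:square},
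\begin{equation}\label{eq:rho}
\sum_{j\ge1}\|\rho_j\|_2^2\lesssim\sum_{Q\in\D}\int_Q(\Theta\psi_Q)^2\,d\mu\lesssim1.
\end{equation}

\begin{lem}\label{lem:osc}
Let $1\le j\le k$ and $R\in\D'_{k-1}$. There is a number $\gamma$ such that
\[
|T(f_j-\psi_{j,R})-\gamma|\lesssim2^{-\alpha(k-j)}w_j^{2\alpha}\rho_j\quad\text{almost everywhere on }R.
\]
\end{lem}

\begin{proof}
Let $z$ be the centre of $R$ and let $\ell$ be the side length in $\D_j$, so that $\ell(R)=2^{1+j-k}\ell\le2\ell$. Almost every $x\in R$ lies in $\spt\mu$ and in the interior of some $Q\in\D_j$, and
\begin{equation}\label{eq:gain}
\Big(\frac{\diam R}{\dist(x,\partial Q)}\Big)^\alpha\sim2^{-\alpha(k-j)}w_j(x)^\alpha.
\end{equation}

Suppose first that $R\Subset Q$ for some $Q\in\D_j$. Then $u=f_j-\psi_Q$ vanishes on $Q$, and $Mu\le\rho_j$ there. Take $\gamma=Tu(z)$. The claim follows from \eqref{eq:smooth} with $r=\dist(x,\partial Q)$, together with \eqref{eq:gain} and $w_j\ge1$.

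Otherwise $\psi_{j,R}=0$, and $\dist(x,\partial Q)\le2\diam R$ for all $x$ and $Q$ as above. The quantity \eqref{eq:gain} is then $\gtrsim1$, so it suffices to show that $|Tf_j-\gamma|\lesssim w_j^\alpha\rho_j$. Let $B=B(z,3\sqrt n\,\ell)$, so that $Q\subset B(x,2\sqrt n\,\ell)\subset B$, and take $\gamma=T(\chi_{\R^n\setminus B}f_j)(z)$. Then
\[
Tf_j(x)-\gamma=T(\chi_Q\psi_Q)(x)+T(\chi_{B\setminus Q}f_j)(x)+\big[T(\chi_{\R^n\setminus B}f_j)(x)-\gamma\big].
\]
Each of the three terms is $\lesssim w_j(x)^\alpha\rho_j(x)$: the first by the definition of $\rho_j$, the second by \eqref{eq:near}, and the third by \eqref{eq:smooth} with $r=2\sqrt n\,\ell$.
\end{proof}

\begin{prop}\label{prop:one}
We have $|\Sigma_1|\lesssim1$, even with absolute values inside the sums.
\end{prop}

\begin{proof}
Each $\Delta_Rg=\chi_Rg_k$ has integral zero, so we may subtract $\gamma$ in its pairing. By Lemma~\ref{lem:osc} and the Cauchy--Schwarz inequality, the sum of the absolute values is at most a constant times
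\[
\sum_{1\le j\le k}2^{-\alpha(k-j)}\int\rho_jw_j^{2\alpha}|g_k|\,d\mu\lesssim\Big(\sum_{j\ge1}\|\rho_j\|_2^2\Big)^{1/2}X^{1/2}.
\]
This is $\lesssim1$ by \eqref{eq:rho} and Lemma~\ref{lem:grids}.
\end{proof}

\subsection{The paraproduct $\Sigma_2$}

\begin{prop}\label{prop:two}
We have $|\Sigma_2|\lesssim1$, and the terms of $\Sigma_2$ with $j=k$ vanish.
\end{prop}

\begin{proof}
Fix $R\in\D'\cap\D'_{k-1}$. Any $Q\in\D$ with $R\Subset Q$ is larger than $R$, so $\psi_{j,R}=0$ for $j\ge k$. If there is no such $Q$, then $R$ contributes nothing. Otherwise these cubes are a smallest one, $Q(R)$, and all its ancestors in $\D$. Since $\varphi_{Q_0}=0$, the sum over $j$ telescopes:
\[
\sum_{j=1}^k\psi_{j,R}=c_{Q(R)}b^1_{S(R)},\qquad S(R)=Q(R)^a\supset R.
\]
Recall that $|c_{Q(R)}|\lesssim a_{S(R)}$. For each $S\in\St$, apply Proposition~\ref{prop:dual} to $g$ and $\D'$, with $V=S$ and $h=Tb^1_S$; this is allowed by (iii). We obtain
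\begin{align*}
|\Sigma_2|&\lesssim\sum_{S\in\St}a_S\sum_{R:\,S(R)=S}|\ave{Tb^1_S,\Delta_Rg}|\\
&\lesssim\sum_{S\in\St}a_S\mu(S)^{1/2}\Big(\sum_{R:\,S(R)=S}\|\Delta_Rg\|_2^2\Big)^{1/2}\\
&\le\Big(\sum_{S\in\St}a_S^2\mu(S)\Big)^{1/2}\Big(\sum_{R\in\D'}\|\Delta_Rg\|_2^2\Big)^{1/2}\lesssim1,
\end{align*}
by Lemma~\ref{lem:sparse} and Proposition~\ref{prop:square}.
\end{proof}

\section{Completion of the proof}

Propositions~\ref{prop:one} and~\ref{prop:two} bound the part $j\le k$ of the sum in \eqref{eq:limit}, and equally the part $j<k$, uniformly in $N$. The hypotheses and the choice of the grids are symmetric under the exchange of $(T,b^1,f,\D,X)$ with $(T^*,b^2,g,\D',X')$, so the part $k<j$ is bounded as well. Hence $|\ave{Tf,g}|\lesssim1$, and Theorem~\ref{thm:main} follows from the reduction at the start of Section~\ref{sec:grids}.\qed

\end{document}
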